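# Chiral fermions and bifundamental scalars for every orbifold group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For cyclic non-supersymmetric orbifolds of $AdS_5\times S^5$, chiral fermions and the absence of adjoint scalars are known to be equivalent. We determine the exact relation for every finite $\Gamma\subset SU(4)$, by classifying all $\Gamma$ whose scalars are purely bifundamental. We also give the exact condition for one-loop quadratic divergences to cancel.

## 1. Introduction

The conformality approach to particle phenomenology takes its models from orbifolds of ${\cal N}=4$ Yang–Mills theory by a finite group $\Gamma\subset SU(4)$. Frampton's review [1] singles out one theorem about their spectra: for $\Gamma=Z_p$ and ${\cal N}=0$, the fermions are chiral exactly when no scalar is in an adjoint. It goes back to Calmet, Frampton and Rohm [2]. Using a calculation of Brax, Falkowski, Lalak and Pokorski [3], they also found that the same condition governs the cancellation of one-loop quadratic divergences.

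Non-abelian orbifolds have been surveyed up to order 31 [4, 5], and particular families have been studied more recently [6]. As far as we know, the relation among the three properties has been settled only for cyclic groups. Here we settle it for all finite groups.

* Purely bifundamental scalars force chirality in every ${\cal N}=0$ model but one, which has $\Gamma=Z_2^3$.
* The converse fails, and the right condition is chirality of the *centre* of $\Gamma$. This is equivalent to the absence of adjoint scalars, apart from two abelian groups and two explicit infinite families whose smallest member has order 384.
* Cancellation of quadratic divergences lies strictly between the two properties, again apart from $Z_2^3$.

The second item is the main result. Its proof uses elementary group theory, a theorem of Burnside, and Blichfeldt's list of primitive groups.

## 2. Quiver gauge theories

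We use the standard construction [7], with $N$ copies of the regular representation and no discrete torsion. Let $V_i$ be the irreducible representations of $\Gamma$, of dimensions $d_i$. The gauge group is $\prod_i U(Nd_i)$. The fermion and scalar multiplicities are defined by

$$
\mathbf 4\otimes V_i=\bigoplus_j a^{\mathbf 4}_{ij}V_j,\qquad 
\mathbf 6\otimes V_i=\bigoplus_j a^{\mathbf 6}_{ij}V_j,\qquad \mathbf 6=\Lambda^2\mathbf 4 .
$$

The number of real adjoint scalars is $n_{\rm adj}=\sum_i a^{\mathbf 6}_{ii}$. The model has ${\cal N}=0$ when $\Gamma$ fixes no non-zero spinor in the $\mathbf 4$.

The fermions are chiral when the matrix $a^{\mathbf 4}$ is not symmetric. Its transpose is $a^{\bar{\mathbf 4}}$, so the row of the trivial representation shows that this happens exactly when $\mathbf 4\not\cong\bar{\mathbf 4}$. We call any subgroup of $SU(4)$ with this property *chiral*.

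"Fixes a vector" will always mean a non-zero vector in the $\mathbf 6$. The $\mathbf 6$ is real, so a complex fixed vector gives a real one. The scalar matrices $\pm1$ act trivially on the $\mathbf 6$, and $\pm i$ act as $-1$. We write $Z$ for the centre of $\Gamma$ and $C(h)$ for the centralizer of $h$ in $\Gamma$.

## 3. Orbifolding by a general group

Call $g\in\Gamma$ *free* if it fixes no vector. Call $h\in\Gamma$ *pinned* if the whole of $C(h)$ fixes a vector. An element that commutes with a free element is not pinned. Three facts will be used throughout.

**(A)** *An element is free if and only if its trace in the $\mathbf 4$ is not real. Hence a group is chiral if and only if it contains a free element.*

Let $g$ have eigenvalues $x_1,\dots,x_4$, with product 1. Its eigenvalues in the $\mathbf 6$ are $x_1x_2,\ x_1x_3,\ x_2x_3$ and their inverses, and

$$
{\rm tr}\,g-{\rm tr}\,g^{-1}=x_4(1-x_1x_2)(1-x_1x_3)(1-x_2x_3). \tag{1}
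$$

This proves (A). It also shows that a non-free element has a spectrum of the form $(x,\bar x,y,\bar y)$.

**(B)** *Adjoint scalars are present if and only if some element is pinned.*

Column orthogonality gives $\sum_i|\chi_i(g)|^2=|C(g)|$. This is the character of $\Gamma$ acting on itself by conjugation, a classical observation [8]. That representation is the sum, over conjugacy classes $[h]$, of the permutation representations on $\Gamma/C(h)$. Frobenius reciprocity then gives

$$
n_{\rm adj}=\sum_{[h]}\dim \mathbf 6^{\,C(h)} . \tag{2}
$$

**(C)** *If $h^2\neq1$ and $h$ commutes with no free element, then $h$ is pinned.*

By (A), $C(h)$ is not chiral, so it preserves a non-degenerate bilinear form $B$ on the $\mathbf 4$. If $B$ is not symmetric, take its antisymmetric part. If $B$ is symmetric, take $B((h-h^{-1})x,y)$. In both cases we get a non-zero antisymmetric form invariant under $C(h)$, and hence a fixed vector.

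## 4. Tabulation of examples

**Table I.** Some ${\cal N}=0$ quivers. The last column follows from Section 7.

| | $\Gamma$ | order | chiral | centre chiral | $n_{\rm adj}$ | divergences cancel |
|---|---|---|---|---|---|---|
| 1 | $Z_4=\langle i\rangle$ | 4 | Yes | Yes | 0 | Yes |
| 2 | $Z_2^3$ | 8 | No | No | 0 | Yes |
| 3 | $Z_3\rtimes Z_4$ | 12 | Yes | No | 4 | No |
| 4 | $Z_5^2\rtimes S_3$ | 150 | Yes | No | 2 | Yes |
| 5 | $\Gamma(4,4,3)$ | 384 | Yes | No | 0 | Yes |

Model 2 consists of all diagonal sign matrices of determinant 1. The symbol $Z_2^3$ will always mean this embedding.

Model 3 is generated by $r={\rm diag}(\omega,\omega^2,1,1)$, where $\omega=e^{2\pi i/3}$, and by $s=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus{\rm diag}(i,i)$. The element $s$ is free. The pinned classes are those of $r$ and $rs^2={\rm diag}(\omega,\omega^2,-1,-1)$, and each contributes 2 to Eq. (2).

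Model 4 consists of the matrices $m\oplus\det m$, where $m$ is a $3\times3$ monomial matrix whose non-zero entries are fifth roots of unity with product 1. The elements of order 3 form one class and generate their own centralizers. They contribute 2 to Eq. (2). Every other element commutes with a free diagonal matrix.

### Monomial matrices

Write $\mathbb R^6=P_1\oplus P_2\oplus P_3$, with a complex coordinate $z_k$ on the plane $P_k$. If $f_1,\dots,f_4$ is the basis of the $\mathbf 4$ and $\{k,l,m\}=\{1,2,3\}$, the complexification of $P_k$ is spanned by $f_k\wedge f_4$ and $f_l\wedge f_m$. A diagonal matrix multiplies $(z_1,z_2,z_3)$ by the phases

$$(x_1x_4,\ x_2x_4,\ x_3x_4).$$

Say that a monomial matrix has *type $k$* if its permutation is $(k4)(lm)$. Such a matrix rotates $P_k$ and reflects the other two planes, so it is never free.

A diagonal matrix commutes with a matrix of type 1 exactly when $x_1=x_4$ and $x_2=x_3$. This is equivalent to its phases being $(\tau,\epsilon,\epsilon)$ with $\epsilon=\pm1$. Hence:

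**(D)** *The free diagonal matrices commuting with a given matrix of type 1 are exactly those with phases $(\tau,-1,-1)$, $\tau\ne1$. The corresponding statements hold for types 2 and 3.*

### Two families

Take integers $n_1,n_2,n_3\ge3$ such that

$$
n_3\text{ is odd, and } n_1,n_2\text{ are both odd or both divisible by }4. \tag{3}
$$

Put $\tau_k=e^{2\pi i/n_k}$. Define $\Gamma(n_1,n_2,n_3)$ as the preimage in $SU(4)$ of the subgroup of $SO(6)$ generated by

$$
q_1=(\tau_1,-1,-1),\qquad q_2=(-1,\tau_2,-1),\qquad q_3=(-1,-1,\tau_3),
$$

$$
e_1:z\mapsto(z_1,\bar z_2,\bar z_3),\qquad e_2:z\mapsto(\bar z_1,z_2,\bar z_3). \tag{4}
$$

For odd $n\ge 3$, define $\widehat\Gamma(n)$ by adjoining to $\Gamma(n,n,n)$ a lift of the cyclic permutation $c$ of $z_1,z_2,z_3$.

When all $n_k$ are odd, the $q_k$ generate the triples $(\pm\tau_1^a,\pm\tau_2^b,\pm\tau_3^d)$ with an even number of minus signs. Otherwise they generate the triples $(\tau_1^a,\tau_2^b,(-1)^{a+b}\tau_3^d)$. The order of $\Gamma(n_1,n_2,n_3)$ is therefore $32n_1n_2n_3$ in the first case and $8n_1n_2n_3$ in the second. The order of $\widehat\Gamma(n)$ is $96n^3$.

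The triple $(-1,-1,-1)$ never occurs, so these groups do not contain $i$. A free central element would have to be diagonal and hence scalar. Thus *their centres are not chiral*.

Nevertheless *they have no adjoint scalars*. By (D), diagonal elements and elements of type $k$ commute with a lift of $q_k$, which is free. Any remaining element of $\widehat\Gamma(n)$ is conjugate to one acting as a triple of phases times $c^{\pm1}$. That action commutes with the free triple $(\tau_1,\tau_1,\tau_1)$, so the element commutes with the unique lift of this triple of odd order. No element is pinned, and (B) applies.

## 5. Chiral fermions

We first show that one half of the cyclic theorem extends with a single ${\cal N}=0$ exception.

Suppose that $\Gamma$ has no adjoint scalars and is not chiral. It then has neither pinned nor free elements, so (C) gives $h^2=1$ for every $h$. Thus $\Gamma\cong Z_2^r$, and the $\mathbf 4$ is a sum of four real characters with product 1.

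These characters are distinct, because two equal ones would give a vector fixed by $\Gamma$. Hence $r\ge2$. Any three of them generate the character group, so $r\le3$. For $r=2$ the $\mathbf 4$ is the regular representation, and we have the familiar ${\cal N}=1$ orbifold, denoted $Z_2^2$ below. For $r=3$ we have Model 2. Both groups are indeed non-chiral and fix no vector. We have proved:

> **Theorem 1.** *If all scalars are bifundamental, then the fermions are chiral, unless $\Gamma$ is $Z_2^2$, with ${\cal N}=1$, or $Z_2^3$, with ${\cal N}=0$.*

## 6. Adjoint scalars

If $Z$ contains a free element, then nothing is pinned and all scalars are bifundamental. We now show that the only other groups without adjoint scalars are the two in Theorem 1 and the two families of Section 4.

Assume that $\Gamma$ has no pinned element and that $Z$ is not chiral. If $Z$ fixes no vector, Theorem 1 applied to $Z$ shows that $Z$ is $Z_2^2$ or $Z_2^3$. It then acts by four distinct characters, so $\Gamma$ is diagonal and $\Gamma=Z$. We may therefore assume that

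$$
Z\text{ fixes a vector; in particular } i\notin\Gamma. \tag{5}
$$

We may also assume $-1\in\Gamma$. Adjoining $-1$ does not change the action of the centre or of any centralizer on the $\mathbf 6$. Moreover, if $\pm\Gamma$ belongs to one of the two families, then $\Gamma=\pm\Gamma$, because $-1$ is the commutator of lifts of $e_1$ and $e_2$. Write $G=\Gamma/\{\pm1\}\subset SO(6)$.

There are five cases, according to how $\Gamma$ acts on the $\mathbf 4$. In the first four we reach a contradiction.

We need some facts about rotations. An irreducible finite subgroup of $U(2)$ projects to a non-cyclic group $L\subset SO(3)$, which is dihedral or polyhedral ($A_4$, $S_4$, $A_5$). The four-group $V_4$ counts as dihedral, with one axis chosen as principal. Elements of a dihedral group outside the principal cyclic subgroup will be called *flips*. The *axis group* $M_l$ of $l\neq1$ consists of all rotations in $L$ about the axis of $l$.

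* Two non-scalar matrices in $U(2)$ commute exactly when their rotations have the same axis.
* $L$ has an axis group of order 2. Take a flip, any involution of $A_4$ or $A_5$, or a transposition of $S_4$.
* Every linear character of $L$ is trivial on some axis group. For dihedral $L$, a character equal to $-1$ on all flips is trivial on the principal subgroup. For $A_4$ use a twofold axis, for $S_4$ a threefold axis, and for $A_5$ any axis.

We also use the fact that a group is never the union of two proper subgroups.

### 6.1 Two invariant planes

Let $\mathbf 4=U\oplus U'$ with both summands of dimension 2. Then

$$
\mathbf 6=(U\otimes U')\oplus\delta\oplus\bar\delta,\qquad \delta=\det U .
$$

If both summands are reducible, then $\Gamma=Z$, and the identity is pinned by (5).

Suppose that $U$ is irreducible and $U'=\lambda\oplus\lambda'$. Then $\Gamma/Z$ is the rotation group $L$ of $U$, and $C(h)/Z$ is an axis group for every $h\notin Z$. By (5), $Z$ acts trivially on $\delta$ or, after relabelling, on $U\otimes\lambda$.

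In the first case $\delta$ is a character of $L$, and an axis group in its kernel gives a pinned element. In the second case $U\otimes\lambda$ is a representation of $L$. The generator of an axis group of order 2 acts on it with eigenvalues $1$ and $-1$, which again gives a pinned element.

Now let both summands be irreducible, with rotation groups $L$ and $L'$. Then $H=\Gamma/Z$ is a subgroup of $L\times L'$ projecting onto each factor. Put

$$K=\{l:(l,1)\in H\},\qquad K'=\{l':(1,l')\in H\}.$$

These are normal subgroups with $L/K\cong L'/K'$. For $h=(l,l')\in H$, let $\bar C(h)$ be the image in $H$ of the centralizer of a lift of $h$. If $l\ne1$, its first projection lies in $M_l$, and likewise for $l'$. If both are non-trivial, then

$$
\bar C(h)=H\cap(M_l\times M_{l'}). \tag{6}
$$

By (5), $Z$ acts trivially on $U\otimes U'$ or on $\delta$.

*Suppose $Z$ is trivial on $U\otimes U'$.* An element $(l,l')$ of $H$ acts there as $\pm\tilde l\otimes\tilde l'$, where $\tilde l,\tilde l'$ are lifts to $SU(2)$. An involution $(l,1)$ would act with square $-1$, which is impossible. So $K$ has odd order, and so does $K'$.

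If $K'=1$, take $h=(l,l')$ with $M_l$ of order 2. Argue symmetrically if $K=1$. If neither is trivial, both $L$ and $L'$ are dihedral, and we take $h$ to be a pair of flips. Such a pair exists because $H$ is not the union of two proper subgroups.

In each case both components of $h$ are involutions and $\bar C(h)=\{1,h\}$. The eigenvalues of $h$ on $U\otimes U'$ are $(1,1,-1,-1)$, so its lifts are pinned.

*Suppose $\delta$ is a character of $H$.* We look for $h$ with $\bar C(h)\subset\ker\delta$.

If $\delta$ is trivial on $K\times1$, it is a character of $L'$, and we choose $l'$ to generate an axis group in its kernel. The same works if $\delta$ is trivial on $1\times K'$. If $H=L\times L'$, then $\delta$ is a product of two characters, and we make this choice in each factor.

Otherwise $K$ is a proper normal subgroup of $L$ carrying a non-trivial $L$-invariant linear character. This excludes polyhedral $L$, since $A_5$ is simple and

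$$[A_4,V_4]=[S_4,V_4]=V_4,\qquad [S_4,A_4]=A_4 .$$

So $L$ is dihedral, and likewise $L'$.

There is a pair of flips $(s,s')\in H$ with $s\notin K$ and $s'\notin K'$. If neither $K$ nor $K'$ contains a flip, any pair of flips in $H$ will do. If one does, both have index 2. Then $H$ contains $(L\setminus K)\times(L'\setminus K')$, and each factor contains a flip because flips generate.

By Eq. (6), every such pair has $\bar C=\{1,(s,s')\}$. We are done unless $\delta=-1$ on all such pairs. In that event $\delta(\rho,1)=1$ for every principal rotation $\rho\in K$, since $(\rho s,s')$ is also such a pair. Hence $K$ contains a flip $t$ with $\delta(t,1)=-1$.

Take $h=(ts,s')$. Then $\delta(h)=1$, and $ts$ is a non-trivial principal rotation. By Eq. (6), $\bar C(h)$ is generated by $h$ and the elements $(\rho,1)$ just considered. It lies in $\ker\delta$, as required.

### 6.2 An irreducible triplet and a singlet

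Here $\mathbf 6=Y\oplus\bar Y$, where $Y$ is the product of the triplet and the singlet. The elements acting as scalars on $Y$ are exactly those of $Z$, and by (5) they act trivially. So $H=\Gamma/Z$ acts faithfully and irreducibly on $Y$, and contains no scalar except 1. Its order is divisible by $\dim Y=3$.

Burnside's theorem [9, Theorem 3.8] states that if the size of a conjugacy class is coprime to the dimension of an irreducible representation, then its elements act as scalars or have trace zero. Thus every non-trivial element of $H$ that centralizes a Sylow 3-subgroup $P$ is traceless on $Y$.

Take $h$ of order 3 in the centre of $P$. Its eigenvalues are $1,\omega,\omega^2$, so $C_H(h)$ is abelian. Since $C_H(h)$ contains $P$, all its non-trivial elements are traceless. The average of the trace over $C_H(h)$ is then $3/|C_H(h)|>0$. So this group fixes a vector, and any lift of $h$ is pinned.

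From now on the $\mathbf 4$ is irreducible.

### 6.3 Primitive groups

By (5), $G$ is isomorphic to the image of $\Gamma$ in $PSU(4)$. Blichfeldt [10] showed that there are thirty primitive possibilities. In the numbering of [11] they are:

* I–IX, isomorphic to $A_5$, $A_6$, $A_7$, $PSL(2,7)$, $PSp(4,3)$, $S_5$ or $S_6$.
* X–XXI, which preserve a decomposition $\mathbb C^2\otimes\mathbb C^2$, possibly exchanging the factors. The elements that do not exchange them induce a polyhedral group on each factor.
* XXII–XXX, of the form $Z_2^4.X\subset Z_2^4.S_6$, where $X$ acts faithfully on $Z_2^4$ and has order divisible by 5.

In the first and third sets take an element of order 5, or of order 3 for $PSL(2,7)$. It generates its own centralizer in $G$ and is conjugate to its inverse in $PSU(4)$. For the first set this is read from the known conjugacy classes [12]. For the third it follows from the same facts in $S_6$, because an automorphism of order 5 fixes no non-trivial element of $Z_2^4$.

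The lift $h$ of odd order is then conjugate to $h^{-1}$ in $SU(4)$, so it has real trace. Also $C(h)=\pm\langle h\rangle$. By (A), $h$ is pinned.

In the second set $\mathbb R^6=\mathbb R^3\oplus\mathbb R^3$. An element preserving the factors is $\zeta\,\tilde l\otimes\tilde l'$ with $\zeta^4=1$, and it acts as $\zeta^2(l,l')=\pm(l,l')$. The exchange of factors has determinant $-1$, so an exchanging element carries a phase with $\zeta^4=-1$. Its square therefore acts in the form $-(l,l')$.

A Sylow 3-subgroup of $G$ projects onto $Z_3$ in each factor, so it contains an element $h=(t,t')$ with both components of order 3. A factor-preserving element commuting with $h$ has the form $\pm(t^a,t'^b)$. The minus sign is impossible, since the cube would be $-1$, which is not in $G$. An exchanging element cannot commute with $h$ either, because its square would. So the centralizer fixes the axes of $t$ and $t'$, and the lifts of $h$ are pinned.

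### 6.4 Imprimitive groups that are not monomial

Now $\Gamma$ exchanges two planes $U$ and $U'$, with a stabilizer $\Gamma_0$ of index 2. The rotation group $L$ of $\Gamma_0$ on $U$ is polyhedral, since a dihedral $L$ would make $\Gamma$ monomial.

Take $h\notin\Gamma_0$ and use it to identify $U'$ with $U$. Then

$$
h=\begin{pmatrix}0&y\\1&0\end{pmatrix},\qquad y\in SU(2),\qquad h^2=y\oplus y .
$$

The elements of $\Gamma_0$ commuting with $h$ have the form $x\oplus x$ with $xy=yx$.

Suppose the rotation of $y$ is non-trivial and generates its axis group. Then $x$ is a scalar times a power of $y$, so $C(h)=\pm\langle h\rangle$ by (5). Since ${\rm tr}\,h=0$, the element $h$ would be pinned.

So for every $h\notin\Gamma_0$, the rotation of $h^2$ on $U$ lies in the normal subgroup $J\subset L$, where $J=1$ for $A_4$ and $A_5$, and $J=V_4$ for $S_4$. The same holds on $U'$.

Let $\Gamma_1$ consist of the elements of $\Gamma_0$ whose rotations on both planes lie in these subgroups. It is normal in $\Gamma$, and every element of $\Gamma/\Gamma_1$ outside $\Gamma_0/\Gamma_1$ is an involution. Conjugation by such an element inverts $\Gamma_0/\Gamma_1$, which is therefore abelian. But $\Gamma_0/\Gamma_1$ maps onto $L/J$, which is $A_4$, $S_3$ or $A_5$. This is a contradiction.

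### 6.5 Monomial groups

Let $D$ be the diagonal subgroup of $\Gamma$, and let $\bar D\subset G$ be its group of phases. The permutation group $W=\Gamma/D\subset S_4$ is transitive.

An element $h$ over a 4-cycle has trace zero and commutes with no non-scalar diagonal matrix. It would have $C(h)=\pm\langle h\rangle$ and so be pinned. Thus $W$ contains no 4-cycle, and $W=V_4$ or $A_4$.

*Step 1: three free elements.* Suppose every element of type $k$ were an involution. These elements would invert $D$, which forces $x_kx_4=1$ on $D$. So $D$ would act trivially on $P_k$.

If $W=V_4$, then $\Gamma$ would have no free element, contrary to Theorem 1. If $W=A_4$, conjugation gives the same conclusion for all three $k$, so $D=\{\pm1\}$ and $|\Gamma/Z|\le12$. This is impossible, because an irreducible representation of dimension 4 requires $|\Gamma/Z|\ge16$.

So for each $k$ there is an element $h$ of type $k$ with $h^2\ne1$. By (C) it commutes with a free element. The image of $C(h)$ in $W$ lies in $V_4$, so this free element is diagonal. By (D), $\bar D$ contains

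$$
(\eta_1,-1,-1),\qquad(-1,\eta_2,-1),\qquad(-1,-1,\eta_3),\qquad \eta_k\ne1. \tag{7}
$$

*Step 2: the diagonal subgroup.* Multiplying an element of $\bar D$ by its conjugate under an element of type 1 gives

$$
(\alpha,\beta,\gamma)\in\bar D\ \Longrightarrow\ (\alpha^2,1,1)\in\bar D, \tag{8}
$$

and similarly in the other positions. Hence the odd part of $\bar D$ is a product $Z_{m_1}\times Z_{m_2}\times Z_{m_3}$, with one factor acting on each plane.

Let $S$ be the Sylow 2-subgroup of $\bar D$. Let $b_k\in S$ be the 2-part of the $k$th triple in (7). It has the same form, with $\eta_k$ replaced by its 2-part $\sigma_k$. Let $u_k$ act as $-1$ on $P_k$ and trivially on the other planes. By (5),

$$
u_1u_2u_3\notin S . \tag{9}
$$

In particular $\sigma_k\ne-1$. If $\sigma_k\ne1$, it has order at least 4 and $u_k$ is a power of $b_k$. If $\sigma_k=1$, then $b_k=u_lu_m$. In that case $u_k\notin S$, and (8) shows that the $k$th entry of every element of $S$ is $\pm1$.

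By (9), the number of $k$ with $\sigma_k\neq1$ is not three. Nor is it one: if only $\sigma_1\ne1$, then $u_1b_2b_3=u_1u_2u_3$. If the number is zero, then $S=\{1,b_1,b_2,b_3\}$.

If the number is two, relabel the planes so that $\sigma_3=1$. The triple $(\sigma_1,1,1)$ is not in $S$, since together with $b_1$ and $u_1$ it would violate (9). By (8), $\sigma_1$ is not a square in the first projection of $S$. That projection is a cyclic 2-group, so $\sigma_1$ generates it. The same holds for $\sigma_2$.

Any element of $S$ can therefore be reduced to $(1,1,\pm1)$ using $b_1u_2=(\sigma_1,1,-1)$ and $b_2u_1=(1,\sigma_2,-1)$. The minus sign is excluded because $u_3\notin S$.

In both cases the $b_k$ generate $S$. Put $n_k=m_k\cdot{\rm ord}(\sigma_k)$. These integers satisfy (3), and $n_k\ge3$ because $\eta_k\ne1$. The group $\bar D$ is generated by the $q_k$ of Eq. (4).

*Step 3: the elements of types 1 and 2.* The first projection of $\bar D$ is cyclic and contains $-1$. Consider its subgroup $\{\alpha:(\alpha,1,1)\in\bar D\}$. By (8) this contains the squares. It is proper, since it omits $-1$ when $\sigma_1=1$ and omits $\sigma_1$ otherwise. So it consists exactly of the squares. The same holds in the other positions.

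If an element of type $k$ rotates $P_k$ by the phase $\theta$, its square acts by $\theta^2$ on $P_k$ and trivially elsewhere. Thus $\theta$ lies in the $k$th projection of $\bar D$. Multiplying by elements of $\bar D$, we find $e_1\in G$ of type 1 acting trivially on $P_1$, and $e_2\in G$ of type 2 acting trivially on $P_2$.

The product $e_1e_2$ has type 3, so it rotates $P_3$ by some $\pm\tau_3^a$. The group $\bar D$ contains $(1,1,\tau_3)$, and it contains $(-1,1,-1)$ or $(\sigma_1,1,-1)$. Multiplying $e_2$ by these, we can arrange that $e_1$ and $e_2$ act on $P_3$ by the same reflection.

Now choose the real axis of each plane along its mirror line. Then $e_1$ and $e_2$ take the form (4). The preimage of $V_4$ in $\Gamma$ is therefore $\Gamma(n_1,n_2,n_3)$. This finishes the case $W=V_4$.

*Step 4: $W=A_4$.* The three planes are permuted cyclically, so the number of $k$ with $u_k\in\bar D$ cannot be two. Hence the $n_k$ are all equal to one odd integer $n$.

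Let $G_0\subset G$ be the image of $\Gamma(n,n,n)$. A Sylow 2-subgroup of $G_0$ is $E=\langle b_1,b_2,e_1,e_2\rangle$. It consists of the sign changes of an even number of the ${\rm Re}\,z_k$ together with an even number of the ${\rm Im}\,z_k$. It commutes with no non-trivial element of the odd part of $\bar D$, so it is its own normalizer in $G_0$. By the Frattini argument, its normalizer in $G$ has order 48. This normalizer contains an element $c$ of order 3 that permutes the planes cyclically.

The six coordinate axes carry distinct characters of $E$, so $c$ permutes these axes. The only triples of these characters with product 1 are those of the three real axes and of the three imaginary axes. Having order 3, $c$ preserves each triple.

Changes of coordinates $z_k\to\pm z_k$ or $\pm\bar z_k$ leave $G_0$ unchanged and bring $c$ or its inverse to the standard cyclic permutation. If the change reverses orientation, we also conjugate all three coordinates. Thus $\Gamma$ is conjugate to $\widehat\Gamma(n)$.

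All cases have been covered. Together with Sections 4 and 5, this gives the classification.

> **Theorem 2.** *Let $\Gamma$ be any finite subgroup of $SU(4)$. All scalars are bifundamental if and only if, up to conjugacy, one of the following holds:*
>
> 1. *the centre of $\Gamma$ is chiral, that is, it contains a $Z_p$ whose own quiver has chiral fermions;*
> 2. *$\Gamma$ is $Z_2^2$ or $Z_2^3$, embedded as in Theorem 1;*
> 3. *$\Gamma=\Gamma(n_1,n_2,n_3)$, with all $n_k\ge3$ and satisfying (3);*
> 4. *$\Gamma=\widehat\Gamma(n)$, with $n\ge3$ odd.*

For cyclic $\Gamma$ only the first alternative can occur, and we recover the theorem of [1, 2]. The last two alternatives do not occur when the $\mathbf 4$ is reducible or primitive, or when $|\Gamma|<384$. Every chiral group outside the list has adjoint scalars. Model 3 has the smallest possible order, since non-abelian groups of order less than 12 have only real characters.

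## 7. Quadratic divergences

As in [2, 3], we keep the $U(1)$ factors and use the couplings inherited from the ${\cal N}=4$ theory. The field-dependent quadratic divergence of the one-loop potential is proportional to

$${\rm Str}\,M^2=3\,{\rm Tr}\,M_V^2+{\rm Tr}\,M_S^2-2\,{\rm Tr}\,M_F^\dagger M_F .$$

Cancellation means that this vanishes for every scalar background. We now find when that happens.

Let $\gamma_g$ denote the $N$ copies of the regular representation. Let $\phi^I$, $I=1,\dots,6$, be a Hermitian $\Gamma$-invariant background, with the gauge coupling absorbed. Put $X_I={\rm ad}\,\phi^I$ and $X^2=\sum_IX_I^2$. The mass matrices are those of the parent theory, restricted to invariant fields:

$$
M_V^2=X^2,\qquad (M_S^2)_{IJ}=\delta_{IJ}X^2-X_IX_J+2[X_I,X_J],\qquad M_F^\dagger M_F=X^2+\tfrac12\Sigma^{IJ}[X_I,X_J].
$$

Here $\Sigma^{IJ}$ are the antisymmetrized products of the $SO(6)$ Dirac matrices.

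Let $T$ be the map $\xi\mapsto(X_I\xi)$ from invariant gauge parameters to invariant scalars. Then $M_V^2=T^\dagger T$, while the matrix $X_IX_J$ is $TT^\dagger$. The latter therefore cancels one of the three vector contributions.

The remaining traces are evaluated by inserting the average over $\Gamma$. The map $\xi\mapsto\gamma_g\,a\,\xi\,b\,\gamma_g^{-1}$ has trace ${\rm tr}(\gamma_ga)\,{\rm tr}(b\gamma_g^{-1})$, and ${\rm tr}\,\gamma_g=0$ for $g\ne1$. The commutator terms ${\rm ad}[\phi^I,\phi^J]$ therefore contribute zero for every $g$. The $X^2$ terms carry the weight

$$2+\chi_{\mathbf 6}(g)-\chi_{\mathbf 4}(g)-\chi_{\bar{\mathbf 4}}(g)={\det}_{\mathbf 4}(1-g),$$

which vanishes at $g=1$. What is left is

$$
{\rm Str}\,M^2=-\frac{2}{|\Gamma|}\sum_{g\in\Gamma}{\det}_{\mathbf 4}(1-g)\sum_I\big|{\rm tr}(\gamma_g\phi^I)\big|^2 . \tag{10}
$$

This extends the cyclic formula of [3] to all $\Gamma$.

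The vector ${\rm tr}(\gamma_g\phi^I)$ is fixed by $C(g)$, so it vanishes unless $g$ is pinned. Conversely, let $C(g)$ fix a vector $v$. The complex invariant field $\sum_{k\in\Gamma}(kv)^I\gamma_{kg^{-1}k^{-1}}$ gives a trace equal to a non-zero multiple of $v$. Its Hermitian part, or $i$ times its anti-Hermitian part, is then a background with non-zero trace.

A pinned element has spectrum $(x,\bar x,y,\bar y)$, so its weight is $|1-x|^2|1-y|^2\ge0$. Different terms of Eq. (10) therefore cannot cancel one another. The supertrace vanishes identically exactly when every pinned element has eigenvalue 1 in the $\mathbf 4$.

Finally, suppose that this holds and that $\Gamma$ is not chiral. By (C), every $g$ with $g^2\ne1$ is pinned and so has eigenvalue 1. Every $g\neq -1$ with $g^2=1$ also has eigenvalue 1.

If $-1\notin\Gamma$, then $\det(1-g)=0$ throughout $\Gamma$. Averaging gives $2+\dim\mathbf 6^\Gamma-2\dim\mathbf 4^\Gamma=0$. So there is an invariant spinor, and the model is supersymmetric.

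If $-1\in\Gamma$ and $g^2\ne1$, then both $g$ and $-g$ have eigenvalue 1. Since $g$ is not free, its spectrum is $(1,1,-1,-1)$, a contradiction. Thus every element squares to 1, and $\Gamma$ is abelian. The element $-1$ is not pinned, so no element is. Theorem 1 then gives $\Gamma=Z_2^3$. We conclude:

> **Theorem 3.** *For every finite $\Gamma\subset SU(4)$ and every $N$, the one-loop quadratic divergences cancel if and only if every pinned element fixes a spinor. For ${\cal N}=0$ and $\Gamma\ne Z_2^3$,*
>
> $$\text{all scalars bifundamental}\ \Longrightarrow\ \text{cancellation}\ \Longrightarrow\ \text{chiral fermions}.$$

Neither implication can be reversed. Model 3 is chiral, but its pinned element $rs^2$ fixes no spinor. Model 4 has adjoint scalars, but all its pinned elements have spectrum $(1,1,\omega,\omega^2)$.

## 8. Further remarks

Theorem 2 has a purely group-theoretic reading. Roth [13] conjectured that every irreducible representation which is trivial on the centre occurs in the conjugation representation, and Formanek [14] found counterexamples. By Eq. (2), the two families of Section 4 are precisely the finite subgroups of $SU(4)$ for which the $\mathbf 6$ has a constituent trivial on the centre, yet no constituent of the $\mathbf 6$ occurs in the conjugation representation.

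For model building, the test for adjoint scalars now needs no character table. Outside the listed exceptions, one only checks whether some central element has a non-real trace. Model 4 shows in addition that non-abelian groups allow chiral fermions, adjoint scalars and one-loop cancellation together, which no cyclic ${\cal N}=0$ model does.

These results concern the spectrum and the one-loop supertrace. They do not establish conformal invariance, for which the running of the $U(1)$ and double-trace couplings is a separate obstacle [15].
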